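\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}
\title{An elementary derivation of the Vlasov-Poisson dynamics from extended charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Lazarovici's theorem that $N$ extended charges in dimension $d\geq2$, with radius shrinking almost as fast as $N^{-\frac1{d(d+2)}}$, typically follow the Vlasov-Poisson dynamics. The hypotheses and the rate are unchanged, and one term in the probability bound is removed. The dynamics is controlled by a single $L^2$ estimate on the forces, which comes from the mean value theorem and the Cauchy-Schwarz inequality. The only probabilistic tool is Bernstein's inequality, applied at time zero.
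\end{abstract}

\section{Introduction}

The subject of this paper is the particle approximation of the Vlasov-Poisson equation
\begin{equation}\label{VP}
\partial_t f+p\cdot\nabla_q f+(k*\rho[f_t])\cdot\nabla_p f=0,\qquad \rho[f_t](q)=\int f(t,q,p)\,\dd p,
\end{equation}
on $\IR^d\times\IR^d$, $d\geq2$, with the Coulomb kernel
\[
k(q)=\sigma\frac{q}{|q|^d},\qquad \sigma=\pm1 .
\]
The sign, which distinguishes plasmas from gravitating systems, will play no role.

\medskip
\noindent\textbf{Mean field limits with a cut-off.}
For Lipschitz forces, the empirical measure of $N$ particles stays close to the solution of the Vlasov equation if it is close initially (Braun and Hepp, 1977 \cite{BH}, Dobrushin, 1979 \cite{Dob}). Hauray and Jabin \cite{HJ} and Boers and Pickl \cite{BP} reached all singularities weaker than the Coulomb one by using a cut-off that vanishes as $N\to\infty$. The Coulomb force itself was treated by Lazarovici \cite{Laz}, for extended charges of radius $N^{-\delta}$ with $\delta<\frac1{d(d+2)}$, and by Lazarovici and Pickl \cite{LP}, for $d=3$ and $\delta<\frac13$. See \cite{GI} for an extension of the first method, and \cite{CCS,FP} for extensions of the second.

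\medskip
\noindent\textbf{Results without a cut-off.}
Duerinckx and Jabin, 2026 \cite{DJ}, derive the two-dimensional equation from point charges, for sufficiently regular solutions. Recent preprints of He and Lin \cite{HL1,HL2} treat $d=3$, for smooth compactly supported data and short times. These results do not contain the theorem of \cite{Laz}. That theorem holds in every dimension, requires no derivatives of the solution, and is valid for as long as the charge densities are bounded. Our purpose is to prove it by simpler means.

\medskip
\noindent\textbf{Comparison with the earlier proofs.}
The proof in \cite{Laz} rests on three tools. The first is Loeper's estimate \cite{Loeper} of the field in terms of the Wasserstein distance, which is proved with optimal maps and displacement interpolation. The second is Kantorovich duality, used to bound and compare smeared charge densities. The third is the concentration theorem of Fournier and Guillin \cite{FG}. The method of \cite{LP,CCS} does without the first two. In exchange it needs laws of large numbers along the mean field flow, for the force and for a majorant of its gradient, and it again uses \cite{FG}.

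We use none of these tools. Carrillo, Choi and Salem \cite[Lemma 3.1, Prop.~3.1]{CCS} compare the forces generated by two \emph{bounded} densities by a pointwise kernel bound and symmetrization. Our observation is that this argument also applies when one of the two measures is arbitrary, in particular atomic. The only price is a cubic error term, supplied by the one-line inequality \eqref{shift} below. As a result, the same lemma compares the particles with the regularized equation and the regularized equation with \eqref{VP}, and no smeared density is ever estimated.

We keep from \cite{Laz} the regularized equation as an intermediate step and the continuity argument at the scale $r_N^{1+d/2}$. The weight $\sqrt{|\log r_N|}$ on positions is from \cite{LP,Laz}, and majorants of the gradient that tolerate small shifts are used in \cite{BP,LP}. Our estimate for the initial sample is a short version of the multiscale matching argument of Dereich, Scheutzow and Schottstedt \cite{DSS} and of \cite{FG}.

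\section{The microscopic model}

Fix a radial probability density $\chi\in C_0^\infty(\IR^d)$ supported in the unit ball, and radii $r_N\in(0,1]$ decreasing to zero. We abbreviate
\[
r=r_N,\qquad \lambda=\sqrt{|\log r|},\qquad \chi^N=r^{-d}\chi(\cdot/r),\qquad K=\chi^N*k*\chi^N .
\]
The extended charges move according to
\begin{equation}\label{micro}
\dot q_i=p_i,\qquad \dot p_i=\frac1N\sum_{j=1}^N K(q_i-q_j),\qquad i=1,\dots,N .
\end{equation}
We write $Z=(z_1,\dots,z_N)$, with $z_i=(q_i(0),p_i(0))$, for the initial configuration, and $\mu^N_t=\mu^N_t[Z]=\frac1N\sum_i\delta_{(q_i(t),p_i(t))}$ for the empirical measure.

\subsection{The regularized equation}

Let $f_0\in L^\infty(\IR^{2d})$ be a probability density. We denote by $f^N_t$ the solution of
\begin{equation}\label{RVP}
\partial_t f+p\cdot\nabla_q f+(K*\rho[f_t])\cdot\nabla_p f=0
\end{equation}
with datum $f_0$. Since $K$ is bounded and Lipschitz, \eqref{micro} and \eqref{RVP} are globally well posed \cite{Dob}.

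\subsection{Solutions and characteristics}

The standing hypothesis is that of \cite{Laz}, where sufficient conditions for it are discussed.

\begin{Assumption}\label{Ass}
Equation \eqref{VP} has a unique solution $f_t$ with datum $f_0$ on $[0,T^*)$, $0<T^*\leq\infty$, and there is $C_0<\infty$ such that
\[
\|\rho[f_t]\|_\infty\leq C_0,\qquad \|\rho[f^N_t]\|_\infty\leq C_0\qquad\text{for all } t<T^*\text{ and all } N.
\]
\end{Assumption}

As in \cite{Laz}, we use the standard description of these solutions by characteristics. The field $k*\rho[f_t]$ is bounded and log-Lipschitz, so the equation $\ddot q=k*\rho[f_t](q)$ defines a flow on phase space, and $f_t$ is the image of $f_0$ under this flow. In the same way, $f^N_t$ and $\mu^N_t$ are transported by the flows of the fields $K*\rho[f^N_t]$ and $K*\rho[\mu^N_t]$.

\section{Statement of the results}

Distances between probability measures on $\IR^{2d}$ are measured by
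\[
W_2(\mu,\nu)=\min_\pi\Bigl(\int|z-z'|^2\,\dd\pi(z,z')\Bigr)^{1/2},
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. Beyond the definition, we need only that $W_2$ satisfies the triangle inequality \cite[Ch.~6]{Villani}.

\begin{Proposition}[Deterministic result]\label{Prop}
Under Assumption \ref{Ass}, there is $C_1\geq1$, depending only on $d,\chi,C_0$, with the following property. If $T<T^*$, $r\leq1/e$ and
\begin{equation}\label{small}
W_2(\mu^N_0,f_0)\leq r^{1+\frac d2}\,e^{-(C_1T+1)\lambda},
\end{equation}
then for all $t\in[0,T]$
\[
W_2(\mu^N_t,f^N_t)\leq e^{(C_1t+1)\lambda}\,W_2(\mu^N_0,f_0),\qquad W_2(\mu^N_t,f_t)\leq r\,e^{C_1\lambda t}.
\]
\end{Proposition}

\begin{Theorem}[Typicality result]\label{Thm}
Let Assumption \ref{Ass} hold, and suppose that for some $m>4$
\[
M:=\int(|q|+|p|)^m f_0(q,p)\,\dd q\,\dd p<\infty .
\]
Let $\epsilon>0$ and
\[
r_N\geq N^{-\delta},\qquad \delta=\frac{1-\epsilon}{d(2+d+2\epsilon)} .
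\]
Then, for all $T<T^*$ and all $N$ with $r_N\leq\exp\bigl[-\bigl(\frac{2C_1T+1}{\epsilon}\bigr)^2\bigr]$,
\begin{equation}\label{main}
\IP_0\Bigl[\,\sup_{t\in[0,T]}W_2(\mu^N_t[Z],f_t)>r_N^{1-\epsilon}\Bigr]\leq C_2\,N^{1-\frac m2+\frac m{2d}} .
\end{equation}
Here $Z$ has law $\IP_0=\otimes^Nf_0$, the constant $C_1$ is that of Proposition \ref{Prop}, and $C_2$ depends only on $d,m,M$.
\end{Theorem}

\begin{Remark}\mbox{}
\begin{enumerate}
\item Theorem \ref{Thm} implies \cite[Thm.~3.3]{Laz}, whose bound is the right side of \eqref{main} plus a term $C_2e^{-C_3N^\epsilon}$. The exponent in \eqref{main} is at most $1-m/4<0$.
\item Since $r^\epsilon e^{(C_1T+1)\lambda}\to0$ for every $\epsilon>0$, Proposition \ref{Prop} also contains the deterministic statement \cite[Prop.~3.2]{Laz}: if $W_2(\mu^N_0,f_0)=o(r^{1+d/2+\epsilon})$, then $W_2(\mu^N_t,f^N_t)=o(r^{1+d/2})$.
\end{enumerate}
\end{Remark}

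\subsection{Sketch of the proof}

Couple the initial measures, and let $w_t$ be the difference between a particle trajectory and a characteristic of \eqref{RVP}. In the $L^2$ norm of the coupling, Lemma \ref{Lem:force} gives
\[
\|\ddot w\|\leq C\lambda^2\|w\|+Cr^{-d-2}\|w\|^3 .
\]
The cubic term is harmless while $\|w\|\leq r^{1+d/2}$. Because the inequality is of second order, errors then grow by a factor $e^{C\lambda t}$, which is smaller than any power of $1/r$. The characteristics of \eqref{VP} obey the same inequality, with $Cr$ in place of the cubic term. Finally, a sample from $f_0$ typically lies within $CN^{-1/(2d)}\log N$ of $f_0$, which gives \eqref{small}.

\section{The Gronwall argument}

Until the end of Section \ref{Sec:det} we assume $r\leq1/e$, so that $\lambda\geq1$, and $C$ denotes constants depending only on $d,\chi,C_0$. Put
\[
\ell(x)=(r+|x|)^{-d}.
\]

\begin{Lemma}\label{Lem:kernel}
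We have $\|K-k\|_{L^1}\leq Cr$ and, for all $x,y\in\IR^d$,
\begin{equation}\label{twopoint}
|K(x)-K(y)|\leq C\bigl(\ell(x)+\ell(y)\bigr)|x-y| .
\end{equation}
\end{Lemma}

\begin{proof}
By homogeneity, $K(x)=r^{1-d}K_1(x/r)$, where $K_1=\chi*\chi*k$ is smooth. The components of $k$ are harmonic away from the origin and $\chi*\chi$ is radial, so $K_1(x)=k(x)$ for $|x|>2$ by the mean value property. Rescaling gives
\[
\|K-k\|_{L^1}\leq Cr,\qquad |K(x)|\leq C(r+|x|)^{1-d},\qquad |\nabla K(x)|\leq C\ell(x).
\]
For \eqref{twopoint}, let $|x|\leq|y|$. If $|x-y|\leq\frac12(r+|x|)$, then $\ell\leq2^d\ell(x)$ on the segment from $x$ to $y$, and the mean value theorem applies. Otherwise, $|K(x)|+|K(y)|\leq C(r+|x|)\ell(x)\leq C\ell(x)|x-y|$.
\end{proof}

\subsection{The force estimate}

Let $(\Omega,\pi)$ be a probability space, and write $\|\cdot\|$ for the norm of $L^2(\pi)$. For a measurable $X:\Omega\to\IR^d$, define
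\[
F[X](\omega)=\int K\bigl(X(\omega)-X(\omega')\bigr)\,\dd\pi(\omega').
\]
This is the force exerted at the point $X(\omega)$ by the law of $X$.

\begin{Lemma}\label{Lem:force}
Suppose that the law of $Y$ has a density bounded by $C_0$. Then for every $X$
\begin{equation}\label{force}
\|F[X]-F[Y]\|\leq C\bigl(\lambda^2+r^{-d-2}\|X-Y\|^2\bigr)\|X-Y\| .
\end{equation}
If the law of $X$ also has a density bounded by $C_0$, the term $r^{-d-2}\|X-Y\|^2$ may be omitted.
\end{Lemma}

\begin{proof}
Let primes denote evaluation at $\omega'$, and set
\[
u=|X-Y|,\qquad G=\ell(X-X')+\ell(Y-Y'),\qquad A_X=\sup_{x\in\IR^d}\int\ell(x-X)\,\dd\pi .
\]
The kernel $G$ is symmetric in $(\omega,\omega')$, and $\int G\,\dd\pi'\leq A_X+A_Y$. By \eqref{twopoint} and the Cauchy-Schwarz inequality,
\begin{align*}
\|F[X]-F[Y]\|^2&\leq C\int\Bigl(\int G\,(u+u')\,\dd\pi'\Bigr)^2\dd\pi\\
&\leq C(A_X+A_Y)\iint G\,(u^2+u'^2)\,\dd\pi'\,\dd\pi\;\leq\; C(A_X+A_Y)^2\|u\|^2 .
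\end{align*}
The bound on the density gives
\[
A_Y\leq1+C_0\int_{|y|\leq1}\ell(y)\,\dd y\leq C\lambda^2 .
\]
If $X$ has such a density too, the same bound holds for $A_X$, which proves the last assertion. For general $X$, we use
\begin{equation}\label{shift}
\ell(x-X)\leq2^d\,\ell(x-Y)+r^{-d-2}u^2 .
\end{equation}
Indeed, where $u\leq r$ we have $r+|x-Y|\leq2(r+|x-X|)$, and where $u>r$ we have $\ell\leq r^{-d}\leq r^{-d-2}u^2$. Integrating \eqref{shift} gives $A_X\leq2^dA_Y+r^{-d-2}\|u\|^2$, and \eqref{force} follows.
\end{proof}

\subsection{Deterministic result}\label{Sec:det}

\begin{proof}[Proof of Proposition \ref{Prop}]
Let $\pi$ be an optimal coupling of $\mu^N_0$ and $f_0$ on $\Omega=\IR^{2d}\times\IR^{2d}$. For $\omega=(z,z')$, let $X_t(\omega)$ be the position of the particle that starts at $z$. Let $Y_t(\omega)$ and $U_t(\omega)$ be the positions of the characteristics of \eqref{RVP} and of \eqref{VP} that start at $z'$. The pairs $(X_t,\dot X_t)$, $(Y_t,\dot Y_t)$, $(U_t,\dot U_t)$ have laws $\mu^N_t$, $f^N_t$, $f_t$, and
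\[
\ddot X_t=F[X_t],\qquad \ddot Y_t=F[Y_t],\qquad \ddot U_t=F[U_t]+(k-K)*\rho[f_t](U_t).
\]
The last term is bounded by $C_0\|K-k\|_{L^1}\leq Cr$. By Lemma \ref{Lem:force}, we can therefore fix $C_1=C_1(d,\chi,C_0)\geq1$ such that
\begin{align}
\|\ddot X_t-\ddot Y_t\|&\leq C_1\lambda^2\|X_t-Y_t\|\qquad\text{whenever }\|X_t-Y_t\|\leq r^{1+\frac d2},\label{XY}\\
\|\ddot U_t-\ddot Y_t\|&\leq C_1\bigl(\lambda^2\|U_t-Y_t\|+r\bigr).\label{UY}
\end{align}

For $w=X-Y$ or $w=U-Y$, put $D(t)=\lambda\|w_t\|+\|\dot w_t\|$. This function is continuous, since the accelerations are bounded, and it dominates the $W_2$ distance between the two laws at time $t$. If $b\geq0$ and $\|\ddot w_t\|\leq C_1(\lambda^2\|w_t\|+b)$ on $[0,\tau]$, then for $t\leq\tau$
\[
D(t)\leq D(0)+\int_0^t\bigl(\lambda\|\dot w_s\|+\|\ddot w_s\|\bigr)\dd s\leq D(0)+C_1\lambda\int_0^t\bigl(D(s)+b\bigr)\dd s,
\]
and Gronwall's lemma gives
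\begin{equation}\label{gronwall}
D(t)+b\leq\bigl(D(0)+b\bigr)e^{C_1\lambda t}.
\end{equation}

Take first $w=X-Y$, so that $D(0)\leq(1+\lambda)W_2(\mu^N_0,f_0)$. As long as $D\leq r^{1+d/2}$, we may use \eqref{XY} and hence \eqref{gronwall} with $b=0$:
\[
D(t)\leq(1+\lambda)\,e^{C_1\lambda t}\,W_2(\mu^N_0,f_0).
\]
By \eqref{small} and $1+\lambda<e^\lambda$, the right side is strictly less than $r^{1+d/2}$ on all of $[0,T]$. By continuity, $D$ never reaches that value. This proves the first estimate, and shows that $W_2(\mu^N_t,f^N_t)\leq r^{1+d/2}\leq r$.

For $w=U-Y$ we have $D(0)=0$. Then \eqref{UY} and \eqref{gronwall} with $b=r$ give $W_2(f^N_t,f_t)\leq re^{C_1\lambda t}-r$. The second estimate follows from the triangle inequality.
\end{proof}

\subsection{Typicality}

What remains concerns only the initial sample. If one allows $C_2$ to depend on $\epsilon$, one can quote \cite[Thm.~2]{FG} at this point, as is done in \cite{Laz}. The following direct estimate avoids both that theorem and the dependence on $\epsilon$.

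\begin{Lemma}\label{Lem:sample}
There is $B$, depending only on $d,m,M$, such that for $N\geq2$
\[
\IP_0\Bigl[W_2(\mu^N_0,f_0)>BN^{-\frac1{2d}}\log N\Bigr]\leq BN^{1-\frac m2+\frac m{2d}} .
\]
\end{Lemma}

\begin{proof}
Write $\mu=\mu^N_0$ and $f=f_0$, and let $\lesssim$ hide constants depending only on $d,m,M$. For $h\in\{3^j/N:j=0,1,\dots\}$, divide $\IR^{2d}$ into the cubes
\[
Q_{h,n}=hn+[-h/2,h/2)^{2d},\qquad n\in\mathbb Z^{2d}.
\]
These partitions are nested. The complement $S_h$ of the central cube $Q_{h,0}$ satisfies $f(S_h)\lesssim h^{-4}$.

\smallskip
\emph{A coupling.} Within each cube of the finest partition, pair as much mass of $f$ with mass of $\mu$ as possible. Do the same with the leftover mass in the next partition, and so on. After the stage $h$, the unpaired mass of $f$ is
\[
\Delta(h)=\sum_n\bigl(f(Q_{h,n})-\mu(Q_{h,n})\bigr)_+ ,
\]
which tends to zero as $h\to\infty$. The next stage moves at most this mass, over a distance at most $3h\sqrt{2d}$. Hence
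\begin{equation}\label{match}
W_2^2(\mu,f)\lesssim N^{-2}+\sum_h h^2\Delta(h).
\end{equation}

\emph{A typical event.} Put $a=m\log N\geq2$ and $R^2=N^{1-1/d}$. For a Borel set $S$, the variable $N\mu(S)$ is binomial with mean $v=Nf(S)$. By Bernstein's inequality \cite[Ch.~2]{BLM}, it differs from $v$ by more than $s$ with probability at most $2\exp\bigl(-s^2/(2v+2s/3)\bigr)$. With $s=a(\sqrt v+1)$, we obtain
\begin{equation}\label{bern}
|\mu(S)-f(S)|\leq a\bigl(\sqrt{f(S)/N}+1/N\bigr)
\end{equation}
except with probability $2e^{-a}=2N^{-m}$. For each of the $O(\log N)$ scales $h\leq2R$, we require \eqref{bern} for $S_h$ and for the cubes with $f(Q_{h,n})\geq1/N$, of which there are at most $N$. We also require $|z_i|\leq R$ for all $i$. The probability that one of these requirements fails is
\[
\lesssim N^{1-m}\log N+NR^{-m}\lesssim N^{1-\frac m2+\frac m{2d}} .
\]
Assume from now on that they all hold.

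\smallskip
\emph{Scales $h\leq2R$.} Let $\theta_n=f(Q_{h,n})$. The $n$-th term of $\Delta(h)$ is at most $2a\sqrt{\theta_n/N}$ if $\theta_n\geq1/N$, and at most $\theta_n$ otherwise. Since $d\geq2$, in both cases it is at most $2aN^{-1/d}\theta_n^{1-1/d}$. For $n\neq0$, the norm $|z|$ is comparable to $h|n|$ on $Q_{h,n}$. H\"older's inequality thus gives
\[
\sum_{n\neq0}\theta_n^{1-\frac1d}\leq\Bigl(\sum_{n\neq0}\theta_n(1+h|n|)^m\Bigr)^{1-\frac1d}\Bigl(\sum_{n\neq0}(1+h|n|)^{-m(d-1)}\Bigr)^{\frac1d}\lesssim h^{-2}.
\]
Here the first sum is $\lesssim1+M$. The second is $\lesssim h^{-2d}\int(1+|z|)^{-m(d-1)}\dd z$, and this integral is finite because $m(d-1)>2d$. For the term $n=0$, we use \eqref{bern} for $S_h$ and $h^2\leq4N^{1-1/d}$:
\[
|f(Q_{h,0})-\mu(Q_{h,0})|=|\mu(S_h)-f(S_h)|\lesssim a\bigl(h^{-2}N^{-1/2}+N^{-1}\bigr)\lesssim a\,h^{-2}N^{-1/d}.
\]
Each of these scales therefore contributes $h^2\Delta(h)\lesssim N^{-1/d}\log N$ to \eqref{match}.

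\smallskip
\emph{Scales $h>2R$.} The whole sample lies in $Q_{h,0}$, so $\Delta(h)=f(S_h)\lesssim h^{-4}$. Together, these scales contribute $\lesssim R^{-2}\leq N^{-1/d}$.

Altogether, $W_2^2(\mu,f)\lesssim N^{-1/d}(\log N)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}]
The two conditions on $r=r_N$ give $N^{-\delta}\leq r<1$, which forces $\epsilon<1$. They also give $\epsilon\lambda\geq2C_1T+1$. Hence $\lambda\geq1$ and
\[
r^\epsilon=e^{-\epsilon\lambda^2}\leq e^{-(C_1T+1)\lambda}.
\]
So if $W_2(\mu^N_0,f_0)\leq r^{1+d/2+\epsilon}$, then \eqref{small} holds, and Proposition \ref{Prop} yields
\[
\sup_{t\in[0,T]}W_2(\mu^N_t,f_t)\leq r\,e^{C_1\lambda T}\leq r^{1-\epsilon}.
\]
Moreover, $\log N\geq\delta\log N\geq\lambda^2\geq\epsilon^{-2}$, so that $\epsilon\log N\geq\sqrt{\log N}$. By the choice of $\delta$,
\[
r^{1+\frac d2+\epsilon}\geq N^{-\frac{1-\epsilon}{2d}}\geq N^{-\frac1{2d}}\,e^{\frac1{2d}\sqrt{\log N}}\geq BN^{-\frac1{2d}}\log N
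\]
for all $N\geq N_0$, where $N_0\geq2$ depends only on $d$ and $B$. For these $N$, Lemma \ref{Lem:sample} gives \eqref{main} with $C_2=\max\{B,N_0^{m/2}\}$. For $N<N_0$, the right side of \eqref{main} is at least $1$.
\end{proof}

\end{document}
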